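\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lipb}{\mathrm{Lip}_{\rm bs}}
\newcommand{\TF}{\mathrm{TestF}}
\newcommand{\TV}{\mathrm{TestV}}
\newcommand{\HC}{\mathcal H_C}
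\newcommand{\HH}{\mathcal H_H}
\newcommand{\Hd}{\mathcal H_{\d}}
\newcommand{\Hb}{\mathcal H_C^{\rm bs}}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{\large\bf Change of Riemannian metric on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study arbitrary, not necessarily conformal, changes of the Riemannian metric and of the measure on $\RCD(K,\infty)$ spaces. The new metric, its inverse and the logarithm of the density are only assumed to be locally bounded and of class $W^{1,2}$. We prove a transformation formula for the Ricci tensor, and we show that the new structure is $\RCD^*(K',N')$ if and only if the transformed $N'$-Ricci tensor is bounded below by $K'$. Han's theorem on conformal transformation is the case of a scalar and twice differentiable change.
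\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g,\mm)$ be a weighted Riemannian manifold. Consider a second metric $g'=g(G\,\cdot,\cdot)$ and a second measure $\mm'=e^v\mm$. Let $Q(Z,Y)=\nabla'_ZY-\nabla_ZY$ be the difference of the Levi-Civita connections, and put $Q_Y=Q(\cdot,Y)$. The two Bakry-\'Emery Ricci tensors are related by
\begin{equation}\label{eq:smooth}
\Ric'(Y,Y)=\Ric(Y,Y)+(\dv Q-\Hess_v)(Y,Y)+\d v(Q(Y,Y))-\tr(Q_Y\circ Q_Y),
\end{equation}
where the divergence is taken with respect to $\mm$. For $G=e^{2w}\Id$ this is the formula for a conformal transformation. The full curvature tensor of $g$ does not appear in \eqref{eq:smooth}, so one may hope to use it on spaces which have only a lower Ricci bound.

On metric measure spaces the conformal case has been studied by several authors. Sturm \cite{S-R} treated diffusion operators with a core of smooth functions. Han \cite{H-C} proved the conformal formula on $\RCD^*(K,N)$ spaces for test functions $v,w$, and deduced a curvature-dimension condition for the new space. For time changes, that is $v=2w$, Han and Sturm \cite{HS} allowed locally bounded $w$ with measure-valued Laplacian, and Sturm \cite{S-D} obtained distribution-valued bounds for Lipschitz $w$; see also \cite{BRRT}. All these results change the metric by a scalar factor. General metrics of low regularity have been considered when the underlying space is a smooth manifold. There Mondino and Ryborz \cite{MR} compare distributional and synthetic Ricci bounds for continuous metrics of class $W^{1,2}_\loc$. We know of no earlier transformation theorem for general changes of the metric of a singular space.

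This leaves three questions.
\begin{itemize}
\item[1)] Does \eqref{eq:smooth} hold on $\RCD$ spaces for a general tensor $G$?
\item[2)] Does it hold under the conditions $G,G^{-1},v\in L^\infty_\loc\cap W^{1,2}_\loc$ of Geroch and Traschen \cite{GT}, which are just enough to give it a meaning?
\item[3)] Does it determine exactly which curvature-dimension conditions the new space satisfies?
\end{itemize}

We answer all three affirmatively. A pair $(G,v)$ as in 2) will be called a Sobolev deformation (Definition \ref{def:deformation}). It determines a metric $g'$, an intrinsic distance $\d'$ and a measure $\mm'=e^v\mm$.

\begin{theorem}\label{th:main}
Let $M=(X,\d,\mm)$ be an $\RCD(K,\infty)$ space and let $(G,v)$ be a complete Sobolev deformation of $M$. Then \eqref{eq:smooth} holds in the weak sense. For $K'\in\R$ and $N'\in[1,\infty]$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Ric'_{N'}\ge K'g'$, in the sense of Definition \ref{def:ricci}.
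\item[(ii)] $M'=(X,\d',\mm')$ is an $\RCD^*(K',N')$ space and $g'$ is its Riemannian metric, that is, $|\mathrm Df|^2_{M'}=\la G^{-1}\nabla f,\nabla f\ra$.
\end{itemize}
\end{theorem}

No continuity, smallness or bound on second derivatives is assumed, and $M$ may be collapsed or infinite-dimensional. We deduce the following.
\begin{itemize}
\item[1)] (Conformal transformation, Corollary \ref{cor:conformal}) Han's formula holds for locally bounded $v,w\in W^{1,2}_\loc$.
\item[2)] (Perturbation, Corollary \ref{cor:perturb}) A one-sided bound on $\dv Q-\Hess_v$ gives a curvature-dimension condition for $M'$.
\item[3)] (Fibred metrics, Corollary \ref{cor:fibre}) Over every $\RCD^*(K,N)$ space, the metric $g+\sum\gamma_{ij}\,\d t_i\,\d t_j$ with $k$-dimensional fibres is $\RCD^*(K',N+k)$ if $\det\gamma=1$ and $\gamma,\nabla\gamma,\Delta\gamma$ are bounded.
\end{itemize}
On a closed manifold, the theorem also removes the continuity assumption from the equivalence in \cite{MR}. The role of the exponent $2$ is discussed in Remark \ref{rem:sharp}.

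The main difficulty is the implication from (i) to (ii). Condition (i) can be tested only on bounded Sobolev vector fields. For a coefficient of class $W^{1,2}$, however, solutions of $\Delta'f=h$ need not have bounded gradient. So the test functions of $M$ and $M'$ cannot be identified as in \cite{H-C}. On a singular space we also have no mollification of $G$ which keeps the curvature bound. We therefore change the equation instead. We truncate the flux $\nabla'f$ at a fixed length, and add $\eps$ times the flux $\nabla f$ of the old metric. The curvature bound of $M$ makes this nonlinear problem regular, and it controls the region where $|\nabla f|\gtrsim1/\eps$. Outside that region the flux is bounded and (i) applies. The error there is of size $\eps|\nabla f||\nabla G|^2$, which tends to zero in $L^1$. In the limit the truncation is inactive, and we obtain a Lipschitz bound for the linear equation.

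Some ingredients have well-known antecedents. Bochner-type identities for the flux of a quasilinear equation are used by Cianchi and Maz'ya \cite{CM}; for second-order estimates of this kind on $\RCD$ spaces see \cite{BV,SV}. Lipschitz bounds for functionals of linear growth appear in \cite{CCN}. The principle that only the behaviour at large gradients matters for regularity goes back to \cite{CE}.

Section 2 collects the calculus we need. In Section 3 we define the deformed space, prove the transformation formula and the Lipschitz estimate, and then deduce Theorem \ref{th:main} and its corollaries.

\section{Preliminaries}

Throughout, $M=(X,\d,\mm)$ is an $\RCD(K,\infty)$ space with $\supp\mm=X$, and $\RCD^*(K,\infty)$ means $\RCD(K,\infty)$. The subscript ``loc'' means ``on every bounded set''. We write $\Lipb$ for the Lipschitz functions with bounded support.

We use Gigli's calculus \cite{G-N}. Vector fields and $1$-forms are identified by the pointwise scalar product $g=\la\cdot,\cdot\ra$ of $L^2(TM)$. The local dimension of this module is $\dim_\loc$. We put $\Gamma(f,h)=\la\nabla f,\nabla h\ra$ and $Yf=\d f(Y)$. The covariant derivative $\nabla Y$ is viewed as the operator $Z\mapsto\nabla_ZY$, and $|\nabla Y|$ is its Hilbert-Schmidt norm. The exterior derivative is $\d Y(Z,W)=\la\nabla_ZY,W\ra-\la\nabla_WY,Z\ra$. We write $Y\in{\rm D}(\dv)$ if $Y$ and $\dv Y$ are in $L^2$. The test objects are
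\begin{gather*}
\TF=\{f\in{\rm D}(\Delta)\cap L^\infty:\ |\nabla f|\in L^\infty,\ \Delta f\in W^{1,2}\},\\
\TV=\mathrm{span}\{a\nabla f:\ a,f\in\TF\}.
\end{gather*}
Let $\HC$, $\Hd$ and $\HH$ be the completions of $\TV$ for the squared norms
\[
\|Y\|_2^2+\|\nabla Y\|_2^2,\qquad \|Y\|_2^2+\|\d Y\|_2^2,\qquad \|Y\|_2^2+\|\d Y\|_2^2+\|\dv Y\|_2^2 .
\]
These are the spaces $H^{1,2}_C$, $H^{1,2}_{\d}$, $H^{1,2}_H$ of \cite[Sections 3.4--3.6]{G-N}. There are continuous inclusions $\HH\subset\HC\subset\Hd\subset L^2(TM)$, and $\nabla$ is local on $\HC$. We denote by $\Hb$ the bounded elements of $\HC$ with bounded support.

Fix a smooth, concave, nondecreasing function $\beta:[0,\infty)\to[0,6]$ with $\beta(r)=r$ for $r\le5$. Put $\theta(r)=\beta(r)/r$ and $\Theta(r)=\int_0^r\beta$. Then
\begin{equation}\label{eq:theta}
\min\{1,5/r\}\le\theta\le\min\{1,6/r\},\qquad -\theta\le r\theta'\le0,\qquad \Theta\le r^2\theta\le 6r .
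\end{equation}
We truncate vector fields by $T_kY=\theta(|Y|/k)Y$. Thus $T_kY=Y$ where $|Y|\le5k$, and $5k\le|T_kY|\le6k$ elsewhere.

\begin{lemma}[Calculus rules]\label{lem:calc}
\begin{itemize}
\item[(a)] Let $Y\in\HC$ and let $a\in W^{1,2}_\loc$ be bounded. If $a$ is Lipschitz, or if $Y$ is bounded and $|\d a|\in L^2$, then $aY\in\HC$. If $Y,Z\in\HC$ are bounded, then $\la Y,Z\ra\in W^{1,2}$. The Leibniz rules hold in all these cases.
\item[(b)] $T_k$ maps $\HC$ continuously into itself, and $T_kY\to Y$ as $k\to\infty$. The same holds in $\HH$.
\item[(c)] If $a$ is bounded and Lipschitz and $f\in W^{1,2}$, then $a\nabla f\in\Hd$ and $\d(a\nabla f)=\d a\wedge\d f$. Moreover
\[
\HH=\Hd\cap{\rm D}(\dv).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For test objects the Leibniz rules are in \cite{G-N}. By cutting off and applying the heat flow, a bounded Lipschitz function $a$ can be approximated in $W^{1,2}_\loc$ by test functions which are uniformly bounded and uniformly Lipschitz. This gives the first claim of (c), and the rule for $aY$ when $a$ is Lipschitz. Taking $a=1$, it also gives $\nabla f\in\HH$ for $f\in\TF$. For bounded $Y$, a second approximation allows $|\d a|\in L^2$.

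We prove the last claim of (c). The space $\HH$ is closed in the Hilbert space $\Hd\cap{\rm D}(\dv)$. Let $Y$ be orthogonal to it. Testing with $\nabla f$ gives $\int(f-\Delta f)\dv Y\,\d\mm=0$ for all $f\in\TF$. Since $\TF$ is a core for $\Delta$, we get $\dv Y=0$. Then $Y$ is orthogonal to $\TV$ in $\Hd$, so $Y=0$.

For $Y\in\TV$ we now have $T_kY\in\HC\cap{\rm D}(\dv)=\HH$. The Leibniz rule expresses $\nabla T_kY$ and $\dv T_kY$ linearly in $\nabla Y$ and $\dv Y$. The coefficients are bounded, depend continuously on $Y$, and are those of the identity where $|Y|\le 5k$. So (b) follows by dominated convergence. The rule for $\la Y,Z\ra$ follows by approximating $Y$ and $Z$ with truncated test fields.
\end{proof}

Let $Y\in\HH$. Let $\varphi\in W^{1,2}_\loc$ be bounded, with $|\d\varphi|\in L^2$, and assume that $Y$ is bounded on $\{\d\varphi\ne0\}$. We put
\begin{equation}\label{eq:ric}
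\Ric(Y;\varphi)=\int\Big(\dv Y\,\dv(\varphi Y)-\varphi\tr(\nabla Y\circ\nabla Y)-\d\varphi(\nabla_YY)\Big)\d\mm .
\end{equation}
For test objects this is the integral of $\varphi$ against Gigli's measure $\mathbf{Ric}(Y,Y)$. Indeed, that integral equals
\[
\int\big(\la\d Y,\d(\varphi Y)\ra+\dv Y\dv(\varphi Y)-\la\nabla Y,\nabla(\varphi Y)\ra\big)\,\d\mm,
\]
and $|\d Y|^2=|\nabla Y|^2-\tr(\nabla Y\circ\nabla Y)$.

\begin{proposition}[{\cite[Theorem 3.6.7]{G-N}, \cite[Section 4]{H-R}}]\label{prop:ric}
If $\varphi\ge0$, then $\Ric(Y;\varphi)\ge K\int\varphi|Y|^2\,\d\mm$. If $M$ is $\RCD^*(K,N)$ with $N<\infty$, then $\dim_\loc\le N$ and
\[
\Ric(Y;\varphi)\ge\int\varphi\Big(K|Y|^2+\frac{(\dv Y-\tr\nabla Y)^2}{N-\dim_\loc}\Big)\d\mm .
\]
\end{proposition}

Here and below $0/0=0$, and $a/0=\infty$ for $a>0$. The cited results are inequalities between measures. They pass to our class of $\varphi$ by approximation when $Y$ is bounded, and then to general $Y$ by Lemma \ref{lem:calc}(b).

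Finally, let $\E$ be a strongly local symmetric Dirichlet form on $L^2(X,\mu)$, where $\supp\mu=X$, with carr\'e du champ $\Gamma_\E$ and generator $L$. It satisfies $\mathrm{BE}(K,N)$ if
\begin{equation}\label{eq:BE}
\frac12\int\Gamma_\E(f)L\varphi\,\d\mu-\int\varphi\,\Gamma_\E(f,Lf)\,\d\mu\ge\int\varphi\Big(K\Gamma_\E(f)+\frac{(Lf)^2}N\Big)\d\mu
\end{equation}
for all $f\in{\rm D}(L)$ with $Lf\in{\rm D}(\E)$ and all $0\le\varphi\in{\rm D}(L)$ with $\varphi,L\varphi\in L^\infty$. Its intrinsic distance is
\[
\d_\E(x,y)=\sup\{f(x)-f(y):f\in{\rm D}(\E)\cap C(X),\ \Gamma_\E(f)\le1\}.
\]

\begin{proposition}[Bakry-\'Emery characterization]\label{prop:BE}
Assume that
\begin{itemize}
\item[(1)] $\d_\E$ is a complete distance inducing the topology of $X$, and each function $(R-\d_\E(x,\cdot))^+$ is in ${\rm D}(\E)$ and has $\Gamma_\E\le1$;
\item[(2)] every $f\in{\rm D}(\E)$ with bounded $\Gamma_\E(f)$ has a continuous representative;
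\item[(3)] the functions with $f,\Gamma_\E(f)\in L^\infty$ are dense in ${\rm D}(\E)$.
\end{itemize}
If $\mathrm{BE}(K,N)$ holds, then $(X,\d_\E,\mu)$ is $\RCD^*(K,N)$, its Sobolev space is ${\rm D}(\E)$, and $|\mathrm Df|^2=\Gamma_\E(f)$.
\end{proposition}

\begin{proof}
By \cite[Corollary 2.3]{AGS}, the semigroup satisfies $\Gamma_\E(P_tf)\le e^{-2Kt}P_t\Gamma_\E(f)$, and it maps $L^2\cap L^\infty$ to functions with bounded $\Gamma_\E$. For $f$ as in (3), the right side is therefore bounded and continuous, and its integral is at most $e^{-2Kt}\E(f)$. So $\E$ is upper regular. By \cite[Theorem 3.14]{AGS} it is twice the Cheeger energy of $(X,\d_\E,\mu)$, and $|\mathrm Df|^2=\Gamma_\E(f)$. The Sobolev-to-Lipschitz property follows from (2).

An infinitesimally Hilbertian space with a Radon measure, the Sobolev-to-Lipschitz property and $\mathrm{BE}(K,\infty)$ satisfies $\mu(B_r)\le Ce^{cr^2}$, by \cite{P}. With this growth, $\mathrm{BE}(K,N)$ implies $\RCD^*(K,N)$ by \cite{AGS} for $N=\infty$ and by \cite{EKS,AMS} for $N<\infty$.
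\end{proof}

We need \cite{P} only for unbounded deformations. If $G$, $G^{-1}$ and $v$ are bounded, the volume growth is inherited from $M$.

\section{Main results}

\subsection{Change of metric}

\begin{definition}[Sobolev deformation]\label{def:deformation}
A locally bounded field $T$ of operators on the tangent module is a \emph{Sobolev operator} if it maps $\Hb$ into itself and, for some $\kappa\in L^2_\loc$,
\[
|\nabla(TY)-T\circ\nabla Y|\le\kappa|Y|\qquad\text{for all }Y\in\Hb .
\]
Then $(\nabla_ZT)Y:=\nabla_Z(TY)-T\nabla_ZY$ is tensorial in $Y$ and $Z$.

A \emph{Sobolev deformation} is a pair $(G,v)$ such that
\begin{itemize}
\item[a)] $G$ is a symmetric positive Sobolev operator with locally bounded inverse;
\item[b)] $|\nabla_YG|\le\kappa|Y|$ in the Hilbert-Schmidt norm;
\item[c)] $v\in W^{1,2}_\loc\cap L^\infty_\loc$.
\end{itemize}
\end{definition}

Condition b) is automatic if $\dim_\loc$ is bounded. We always take $\kappa\ge|\d v|$. Sobolev operators form an algebra. By Lemma \ref{lem:calc} it contains $a\,\Id$ for $a\in W^{1,2}_\loc\cap L^\infty_\loc$, and $Y\otimes Z$ for bounded $Y,Z\in\HC$. For instance, the graph metric $g+\d u\otimes\d u$ of a test function $u$ is a Sobolev deformation.

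The inverse $A=G^{-1}$ is again a Sobolev operator. Indeed, on a bounded set we have $0\le\Id-G/C\le q<1$ for some $C$ and $q$. For $Y\in\Hb$ supported there, the series $AY=C^{-1}\sum_j(\Id-G/C)^jY$ converges in $\HC$, and $\nabla_ZA=-A(\nabla_ZG)A$.

We define
\begin{gather*}
g'(Y,Z)=\la GY,Z\ra,\qquad \mm'=e^v\mm,\qquad \dv'Y=\dv Y+Yv,\\
\nabla'f=A\nabla f,\qquad \Gamma'(f)=\la A\nabla f,\nabla f\ra,\\
\d'(x,y)=\sup\{f(x)-f(y):\ f\in W^{1,2}_\loc\cap C(X),\ \Gamma'(f)\le1\}.
\end{gather*}
The $g'$-norm is written $|\cdot|'$. Let $\E'(f)=\int\Gamma'(f)\,\d\mm'$ on the domain
\[
\mathbb V'=\{f\in W^{1,2}_\loc\cap L^2(\mm'):\ \E'(f)<\infty\},
\]
and let $\Delta'$ be its generator. In (ii) of Theorem \ref{th:main} it is understood that $W^{1,2}(M')=\mathbb V'$.

The deformation is \emph{complete} if $\d'$-bounded sets are $\d$-bounded. This always holds if $A$ is bounded. We assume completeness whenever $\d'$ or $\E'$ is used. Fix $x_0\in X$ and put
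\[
\eta_R=\min\{1,(2-\d'(x_0,\cdot)/R)^+\}.
\]

\begin{proposition}[Energy under change of metric]\label{prop:energy}
$\E'$ is a strongly local Dirichlet form with intrinsic distance $\d'$, and it satisfies (1)--(3) of Proposition \ref{prop:BE}. Moreover $\eta_R\in\Lipb$, $\Gamma'(\eta_R)\le R^{-2}$, and $\Lipb$ is dense in $\mathbb V'$.
\end{proposition}

\begin{proof}
On bounded sets $\Gamma'$ and $\mm'$ are comparable to $\Gamma$ and $\mm$. This gives closedness, the Markov property and strong locality. The local Sobolev-to-Lipschitz property of the length space $M$ gives (2), and $\d'\le C\d$ on bounded sets. Testing with $c\min\{\d(x,\cdot),1\}$ gives $\d'\ge c\d$ on bounded sets. So $\d'$ is complete and induces the topology of $X$.

The function $\d'(x,\cdot)$ is a countable supremum of functions with $\Gamma'\le1$, so it has $\Gamma'\le1$. This proves (1), the equality $\d_{\E'}=\d'$, and the claims about $\eta_R$. Finally, $\eta_Rf\to f$ in $\mathbb V'$, and Sobolev functions with bounded support are approximated by $\Lipb$.
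\end{proof}

Define $Q$ and the new covariant derivative by
\begin{gather*}
2g'(Q(Z,Y),W)=\la(\nabla_ZG)Y,W\ra+\la(\nabla_YG)Z,W\ra-\la(\nabla_WG)Z,Y\ra,\\
\nabla'_ZY=\nabla_ZY+Q(Z,Y).
\end{gather*}
The operator $Q_Y=Q(\cdot,Y)$ satisfies $|Q_Y|\le C\kappa|Y|$ on bounded sets. By Lemma \ref{lem:calc}(a), each $\nabla_ZG$ is symmetric. Substituting the definition of $Q$, we find for $Y,W\in\Hb$
\begin{equation}\label{eq:LC}
\begin{aligned}
Z\big(g'(Y,W)\big)&=g'(\nabla'_ZY,W)+g'(Y,\nabla'_ZW),\\
\d(GY)(Z,W)&=g'(\nabla'_ZY,W)-g'(\nabla'_WY,Z).
\end{aligned}
\end{equation}

\subsection{Ricci curvature tensor under change of metric}

Call $(Y,\varphi)$ \emph{admissible} if $Y\in\HH$ is bounded and $\varphi\in W^{1,2}\cap L^\infty$ has bounded support.

\begin{definition}[Ricci tensor of a deformation]\label{def:ricci}
For an admissible pair we put
\[
\Ric'(Y;\varphi)=\int\Big(\dv'Y\,\dv'(\varphi Y)-\varphi\tr(\nabla'Y\circ\nabla'Y)-\d\varphi(\nabla'_YY)\Big)\d\mm'.
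\]
We write $\Ric'_{N'}\ge K'g'$ if $\dim_\loc\le N'$ and
\begin{equation}\label{eq:bound}
\Ric'(Y;\varphi)\ge\int\varphi\Big(K'g'(Y,Y)+\frac{(\dv'Y-\tr\nabla'Y)^2}{N'-\dim_\loc}\Big)\d\mm'
\end{equation}
for all $Y\in\TV$ and $0\le\varphi\in\Lipb$. For $N'=\infty$ the fraction is omitted.
\end{definition}

This definition uses only the calculus of $M$. It presupposes nothing about $M'$.

\begin{lemma}\label{lem:extend}
If $\Ric'_{N'}\ge K'g'$, then \eqref{eq:bound} holds for every admissible pair with $\varphi\ge0$.
\end{lemma}

\begin{proof}
For $Y\in\TV$, approximate $\varphi$ in $W^{1,2}$ by uniformly bounded nonnegative Lipschitz functions supported in a fixed bounded set. Use Fatou's lemma for the fraction.

For bounded $\tau\in W^{1,2}_\loc$, the Leibniz rule shows that both sides of \eqref{eq:bound} take the same value on $(\tau Y,\varphi)$ as on $(Y,\tau^2\varphi)$. So \eqref{eq:bound} holds for truncated test fields. Now let $Y\in\HH$ be bounded, and let $Y_j\in\TV$ converge to $Y$ in $\HH$. For large $k$ the fields $T_kY_j$ are uniformly bounded and converge to $Y$ in $\HH$. Hence $\nabla'T_kY_j$ and $\dv'T_kY_j$ converge in $L^2_\loc$, and we can pass to the limit.
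\end{proof}

The second-order terms of \eqref{eq:smooth} are defined by integration by parts:
\begin{align*}
\Hess_v(Y;u)&=-\int\big(Yv\,\dv(uY)+u\,\d v(\nabla_YY)\big)\,\d\mm,\\
\dv Q(Y;u)&=-\int\big(\d u(Q(Y,Y))+2u\tr(Q_Y\circ\nabla Y)\big)\,\d\mm .
\end{align*}

\begin{theorem}[Ricci tensor under change of metric]\label{th:formula}
Let $(Y,\varphi)$ be admissible and $u=e^v\varphi$. Then $\Ric'(Y;\varphi)=\Ric(Y;u)+\mathcal D(Y;u)$, where
\[
\mathcal D(Y;u)=\dv Q(Y;u)-\Hess_v(Y;u)+\int u\big(\d v(Q(Y,Y))-\tr(Q_Y\circ Q_Y)\big)\,\d\mm .
\]
If $\dim_\loc$ is bounded, then $\dv'Y-\tr\nabla'Y=\dv Y-\tr\nabla Y+\delta(Y)$, with $\delta(Y)=Yv-\tr Q_Y$.
\end{theorem}

\begin{proof}
We have $e^v\dv'(\varphi Y)=\dv(uY)$ and $e^v\d\varphi=\d u-u\,\d v$. So $\Ric'(Y;\varphi)$ is the $\mm$-integral of
\[
(\dv Y+Yv)\dv(uY)-u\tr\big((\nabla Y+Q_Y)^2\big)-(\d u-u\,\d v)\big(\nabla_YY+Q(Y,Y)\big).
\]
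Expanding gives the first formula. The second is immediate from the definitions.
\end{proof}

\begin{proposition}[Necessity]\label{prop:necessity}
In Theorem \ref{th:main}, (ii) implies (i).
\end{proposition}

\begin{proof}
By (ii), the tangent module of $M'$ is locally that of $M$, with scalar product $g'$ and divergence $\dv'$. In particular the local dimensions agree. Let $\mathcal V=\Hb\cap{\rm D}(\dv)$. This space generates the module, and it contains $\chi Y$ for $\chi\in\Lipb$ and $Y\in\TV$.

Let $Y\in\mathcal V$. The $1$-form $g'(Y,\cdot)$ is $GY\in\Hd$. It is therefore a limit, in the norm of $\Hd$, of finite sums of forms $a\,\d f$ with $a,f\in\Lipb$ supported in a fixed bounded set. By Lemma \ref{lem:calc}(c), these forms belong to $\Hd(M')$ and have the same exterior derivative in both spaces. The norms are equivalent on bounded sets, so the same is true of $g'(Y,\cdot)$. Since $\dv'Y\in L^2(\mm')$, Lemma \ref{lem:calc}(c) for $M'$ gives $Y\in\HH(M')$.

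The covariant derivative $\widetilde\nabla$ of $M'$ thus satisfies \eqref{eq:LC} on $\mathcal V$. So the trilinear form $g'(\widetilde\nabla_ZY-\nabla'_ZY,W)$ on $\mathcal V$ is antisymmetric in $Y,W$ and symmetric in $Z,W$. Such a form vanishes. Hence $\Ric'$ is the form \eqref{eq:ric} of $M'$, and (i) is Proposition \ref{prop:ric} for $M'$.
\end{proof}

\subsection{A Lipschitz estimate}

The aim of this subsection is Proposition \ref{prop:lip}. The following pointwise inequalities will be used for both metrics.

\begin{lemma}\label{lem:algebra}
On a Hilbert space, let $S$ be symmetric with $0<\mu\le S\le\Lambda$. Let $H$ and $E$ be Hilbert-Schmidt operators, with $H$ symmetric, and let $y,b$ be vectors. Then
\begin{align}
\tr\big((SH+E)^2\big)&\ge\frac{\mu^2}2|H|^2-\frac{3\Lambda}\mu|E|^2,\label{eq:alg1}\\
\la Hy+b,(SH+E)y\ra&\ge-\frac12\Big(\Lambda|b|^2+\frac{|E|^2|y|^2}\mu\Big).\label{eq:alg2}
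\end{align}
\end{lemma}

\begin{proof}
The operator $SH+E$ is conjugate to $\widetilde H+\widetilde E$, where $\widetilde H=S^{1/2}HS^{1/2}$ is symmetric and $\widetilde E=S^{-1/2}ES^{1/2}$. So the trace is at least
\[
|\widetilde H|^2-2|\widetilde H||\widetilde E|-|\widetilde E|^2\ge\tfrac12|\widetilde H|^2-3|\widetilde E|^2,
\]
which gives \eqref{eq:alg1}. For \eqref{eq:alg2}, use $\la z+b_1,z+b_2\ra\ge-\frac14|b_1-b_2|^2$ with $z=S^{1/2}Hy$, $b_1=S^{1/2}b$ and $b_2=S^{-1/2}Ey$.
\end{proof}

We call a pair $(A,v)$ \emph{uniform} if $A$ is a symmetric Sobolev operator with $c\le A\le C$, the function $v$ is bounded, and $\kappa\ge|\d v|$ can be taken in $L^2(\mm)$. The pair $(G^{-1},v)$ of a deformation agrees on any given bounded set with a uniform pair, namely $(\chi G^{-1}+(1-\chi)\Id,\chi v)$ for a cut-off $\chi\in\Lipb$. For a uniform pair and a vector field $\xi$, put
\[
r=\la A\xi,\xi\ra^{1/2},\qquad \sigma(\xi)=e^v\theta(r)A\xi .
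\]

\begin{lemma}[Chain rule]\label{lem:chain}
The map $\sigma$ is pointwise monotone and Lipschitz. If $\xi\in\HC$, then $\sigma(\xi)\in\HC$ and
\[
\nabla\sigma(\xi)=S_0\circ\nabla\xi+E,\qquad S_0\text{ symmetric},\quad 0\le S_0\le C\theta(r),\quad |E|\le C\kappa .
\]
\end{lemma}

\begin{proof}
The differential of $\sigma$ in $\xi$ is $S_0=e^v(\theta A+r^{-1}\theta'A\xi\otimes A\xi)$, and its bounds follow from \eqref{eq:theta}. For $\xi\in\Hb$, the Leibniz rule gives the formula with
\[
E(Z)=(Zv)\,\sigma(\xi)+e^v\theta\,(\nabla_ZA)\xi+e^v\frac{\theta'}{2r}\la(\nabla_ZA)\xi,\xi\ra A\xi .
\]
Hence $|E|\le C\kappa r\theta(r)\le C\kappa$. Both $S_0$ and $E$ depend continuously on $\xi$, and $\Hb$ is dense in $\HC$. The general case follows by dominated convergence.
\end{proof}

\begin{proposition}[Regularity]\label{prop:reg}
Let $(A,v)$ be uniform and $\eps>0$. If $\xi_0\in\Hd$ and $\eps\xi_0+\sigma(\xi_0)\in{\rm D}(\dv)$, then $\xi_0\in\HC$ and $\eps\xi_0+\sigma(\xi_0)\in\HH$.
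\end{proposition}

\begin{proof}
We use the method of continuity. Constants may depend on $\eps$ and $\xi_0$, but not on $t$ or $Z$. Put $b=\dv(\eps\xi_0+\sigma(\xi_0))$. For $t\in[0,1]$ and $Z\in L^2(TM)$, strong monotonicity gives a unique $f\in W^{1,2}$ with
\[
\dv\big(\eps\xi+t\sigma(\xi)+Z\big)=f+b,\qquad \xi=\xi_0+\nabla f .
\]
Write $\xi=\xi_{t,Z}$. Then $\xi\in\Hd$, $\d\xi=\d\xi_0$, and
\[
\|f\|_2+\|\xi\|_2\le C(1+\|Z\|_2),\qquad \|\xi_{t,Z}-\xi_{t,Z'}\|_2\le\eps^{-1}\|Z-Z'\|_2 .
\]
Call $t$ good if $\xi_{t,Z}\in\HC$ for every $Z\in\HC$. The value $0$ is good, because then $\eps\xi+Z\in\Hd\cap{\rm D}(\dv)=\HH$.

Let $t$ be good and $Z\in\HC$. The field $Y=\eps\xi+t\sigma(\xi)+Z$ lies in $\HC\cap{\rm D}(\dv)=\HH$. Let $H$ be the symmetric part of $\nabla\xi$. By Lemma \ref{lem:chain},
\[
\nabla Y=(\eps+tS_0)H+E_1,\qquad |E_1|\le C(\kappa+|\d\xi_0|+|\nabla Z|).
\]
Proposition \ref{prop:ric} with $\varphi=1$ gives $\int\tr(\nabla Y\circ\nabla Y)\,\d\mm\le\|f+b\|_2^2-K\|Y\|_2^2$. Together with \eqref{eq:alg1}, this yields
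\[
\|\xi_{t,Z}\|_{\HC}\le C_1(1+\|Z\|_{\HC}).
\]
Lemma \ref{lem:chain} also gives $\|\sigma(\xi)\|_{\HC}\le C_2(1+\|\xi\|_{\HC})$.

Now let $s\in[0,1]$, and consider the map $\xi\mapsto\xi_{t,Z+(s-t)\sigma(\xi)}$. If $|s-t|$ is smaller than a constant independent of $t$ and $Z$, this map is a contraction in $L^2$ and sends a large closed ball of $\HC$ into itself. That ball is closed in $L^2$, by weak compactness. The fixed point is $\xi_{s,Z}$, so $s$ is good.

After finitely many steps we find that $1$ is good. Hence $\xi_0=\xi_{1,0}\in\HC$. The last claim follows from Lemmas \ref{lem:chain} and \ref{lem:calc}(c).
\end{proof}

\begin{proposition}[Lipschitz estimate]\label{prop:lip}
Let $(G,v)$ be a complete Sobolev deformation with $\Ric'_\infty\ge K'g'$. Let $\lambda>0$ satisfy $8\lambda|K'|\le1$, and let $h\in\Lipb$ satisfy $\Gamma'(h)\le1$. Then $(1-\lambda\Delta')^{-1}h$ is bounded, and
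\[
\Gamma'\big((1-\lambda\Delta')^{-1}h\big)\le25 .
\]
\end{proposition}

\begin{proof}
We write $\|h\|$ for the norm in $L^2(\mm')$.

\medskip
\emph{Step 1: the approximate problem.}
Fix $R$ so large that $\eta=\eta_R$ equals $1$ on $\supp h$. Outside a bounded neighbourhood of $\supp\eta$, change $(A,v)$ into a uniform pair. In Steps 1--3 we keep the notation $A,v,\mm'$ for the changed data. We take $\kappa\in L^2(\mm)$ large enough to serve also for $G$ on $\supp\eta$. The constants $c,C$ may depend on $R$, $\lambda$ and $h$, but not on $\eps$. The symbol $o(1)$ refers to $\eps\to0$.

For $f\in W^{1,2}$ put
\begin{gather*}
\xi=\nabla f,\qquad p=A\xi,\qquad r=\la A\xi,\xi\ra^{1/2},\qquad \Phi=\Theta(r)+\frac\eps2e^{-v}|\xi|^2,\\
J_\eps(f)=\int\Big(\Phi+\frac{(f-h)^2}{2\lambda}\Big)\d\mm'.
\end{gather*}
Let $f$ be the minimizer of $J_\eps$. Its flux $F=\eps\xi+\sigma(\xi)$ satisfies
\begin{equation}\label{eq:EL}
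\dv F=e^v(f-h)/\lambda .
\end{equation}
By Proposition \ref{prop:reg}, $\xi\in\HC$ and $F\in\HH$. The operator $H=\nabla\xi$ is symmetric, since $\d\xi=0$. Comparison with truncations of $f$ and with $0$ gives
\begin{equation}\label{eq:energy}
|f|\le\sup|h|,\qquad \|f-h\|_{L^2(\mm')}\le\|h\|,\qquad \int\Phi\,\d\mm'\le\frac{\|h\|^2}{2\lambda}.
\end{equation}
Moreover $\min J_\eps\to\inf J_0$ and $J_0(f)\ge\inf J_0$. Hence
\begin{equation}\label{eq:small}
\eps\int r^2\,\d\mm\to0 .
\end{equation}

We have $c\eps r^2\le\Phi\le6r+C\eps r^2$. So for each fixed $c_0>0$,
\begin{align}
&\eps r\ge c,\quad \theta(r)\le C\eps,\quad |F|\le C\eps r,\quad \Phi\le C\eps r^2&&\text{on }\{\eps\Phi\ge c_0\},\label{eq:top}\\
&\eps r\le C,\quad \theta(r)\ge c\eps,\quad |F|\le C,\quad \Phi\le Cr&&\text{on }\{\eps\Phi\le c_0\}.\label{eq:low}
\end{align}
By \eqref{eq:small}, $\eps r\to0$ in $L^2$ and $\mm(\{\eps\Phi\ge c_0\})\to0$. Since $\kappa^2\in L^1$, we obtain
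\begin{equation}\label{eq:errors}
\int_{\{\eps\Phi\ge c_0\}}(\kappa^2+\Phi)\,\d\mm\to0,\qquad \int_{\{\eps\Phi\le c_0\}}\eps r\kappa^2\,\d\mm\to0 .
\end{equation}

The cut-off functions below are constant where $|\xi|$ is large. They do not change if $\xi$ is replaced by $T_k\xi$ with $k$ large, so they are Sobolev functions. In the same way, on a set where $\xi$ is bounded we may differentiate any expression in $\xi$ by the Leibniz rule.

\medskip
\emph{Step 2: large gradients.}
We use the curvature bound of $M$ to prove
\begin{equation}\label{eq:step2}
\eps^2\int_{\{\eps\Phi\ge1\}}|H|^2\,\d\mm\to0 .
\end{equation}
Let $\varphi=\psi(\eps e^v\Phi)$, where $\psi$ is Lipschitz and nondecreasing, vanishes near $0$, and equals $1$ on $[\inf e^v,\infty)$. Then $\varphi=1$ on $\{\eps\Phi\ge1\}$. The bounds \eqref{eq:top} hold on $\{\varphi>0\}$, and the bounds \eqref{eq:low} hold as well on $\{\d\varphi\ne0\}$.

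On $\{\varphi>0\}$, Lemma \ref{lem:chain} gives $\nabla F=SH+E$ with $\eps\le S\le C\eps$ and $|E|\le C\kappa$. The derivative of $e^v\Phi$ with respect to $\xi$ is $F$. So on $\{\d\varphi\neq0\}$ we have $\nabla(e^v\Phi)=HF+b$ with $|b|\le C\kappa r\le C\kappa/\eps$. Lemma \ref{lem:algebra} now gives
\[
\varphi\tr(\nabla F\circ\nabla F)+\d\varphi(\nabla_FF)\ge\tfrac12\eps^2\varphi|H|^2-C\kappa^2\mathbf 1_{\{\varphi>0\}} .
\]
By Proposition \ref{prop:ric}, the integral of the left side is at most
\[
\int\big(\dv F\dv(\varphi F)-K\varphi|F|^2\big)\,\d\mm=-\int\varphi\big(F(\dv F)+K|F|^2\big)\,\d\mm .
\]
By \eqref{eq:EL} and \eqref{eq:energy}, $|\d(\dv F)|\le C(r+1+\kappa)$. So the last integrand is bounded by $C(\eps r^2+\kappa^2)\mathbf 1_{\{\varphi>0\}}$. Now \eqref{eq:step2} follows from \eqref{eq:small} and \eqref{eq:errors}.

\medskip
\emph{Step 3: moderate gradients.}
We use the hypothesis on $\Ric'$ to prove
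\begin{equation}\label{eq:step3}
\limsup_{\eps\to0}\int_{\{\eta=1,\ r>5\}}r\,\d\mm'\le\frac{288\,\|h\|^2}{R^2}.
\end{equation}
Take piecewise linear functions $\psi$ and $\zeta$, with $\psi=0$ on $[0,8]$, $\psi=1$ on $[9,\infty)$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Put
\[
\varphi=\psi(\eta^2\Phi)\,\zeta(\eps\Phi).
\]
All pointwise statements in this step are made on $\{\varphi>0\}$. There the data are the original ones, $\Phi\ge8$, and \eqref{eq:low} holds. Also $\Phi\ge r$, because $\Theta(r)\ge r$ for $r\ge2$. Norms, gradients and symmetry now refer to $g'$.

The operator $B=e^{-v}G$ is symmetric and positive, and
\[
Y:=e^{-v}F=(\theta(r)+\eps B)p,\qquad \Phi=\Theta(r)+\frac\eps2g'(Bp,p).
\]
For large $k$, the bounded field $e^{-v}T_kF\in\HH$ agrees with $Y$ on $\{\varphi>0\}$. We apply Lemma \ref{lem:extend} to it. Since $\dv'Y=(f-h)/\lambda$, an integration by parts gives
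\begin{equation}\label{eq:key}
\int\varphi\Big(\frac{Yf-Yh}\lambda+K'|Y|^2\Big)\d\mm'\le-\int\Big(\varphi\tr(\nabla'Y\circ\nabla'Y)+\d\varphi(\nabla'_YY)\Big)\d\mm'.
\end{equation}

Put $q=Yf=g'(p,Y)$. Then $q\ge\Phi\ge8$. For small $\eps$ we have $\theta+\eps B\le2$, so $|Y|^2\le2q$. Hence
\[
Yf-Yh+\lambda K'|Y|^2\ge q-\sqrt{2q}-q/4\ge q/4 .
\]
So the left side of \eqref{eq:key} is at least $\frac1{4\lambda}\int\varphi\Phi\,\d\mm'$.

We turn to the right side. Since $\d(Gp)=\d\xi=0$, the operator $H'=\nabla'p$ is symmetric by \eqref{eq:LC}. It satisfies $|H'|\le C(|H|+\kappa r)$. As $\nabla'$ is compatible with $g'$, only the term containing $B$ produces errors when we differentiate. Namely,
\[
\nabla'Y=S'H'+E',\qquad \nabla'\Phi=H'Y+b,
\]
where $S'=\theta\,\Id+r^{-1}\theta'\,p\otimes p+\eps B$ is symmetric, $E'=\eps(\nabla'B)p$, and $g'(b,Z)=\frac\eps2g'((\nabla'_ZB)p,p)$. By \eqref{eq:theta} and \eqref{eq:low},
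\[
c\eps\le S'\le\Lambda:=\theta(r)+C\eps\le C\theta(r),\qquad |E'|\le C\eps r\kappa,\qquad |b|\le C\eps r^2\kappa .
\]
There are three terms to estimate.

(a) \emph{The trace.} By \eqref{eq:alg1},
\[
-\tr(\nabla'Y\circ\nabla'Y)\le C\,\frac{\theta}{\eps}\,\eps^2r^2\kappa^2\le C\eps r\kappa^2 .
\]
By \eqref{eq:errors}, this contributes at most $o(1)$.

(b) \emph{The derivative of $\psi$.} This term lives on $\{8\le\eta^2\Phi\le9\}$, where $\eta^2\le9/r$. We have
\[
\nabla'(\eta^2\Phi)=\eta^2\big(H'Y+b+2\Phi\nabla'\eta/\eta\big).
\]
So \eqref{eq:alg2} gives
\begin{align*}
-\d(\eta^2\Phi)(\nabla'_YY)&\le\eta^2\Lambda|b|^2+4\Lambda\Phi^2\,\Gamma'(\eta)+C\eta^2|E'|^2|Y|^2/\eps\\
&\le C\eps r\kappa^2+4R^{-2}\Lambda\Phi^2 .
\end{align*}
From $\Phi\le6r+C\eps r^2$, $r\theta\le6$ and $\eps r\le C$, we get $\Lambda\Phi\le36+C\eps r$. Hence $\Lambda\Phi^2\le36\Phi+C\eps r^2$. By \eqref{eq:energy}, \eqref{eq:small} and \eqref{eq:errors}, this term contributes at most $72\|h\|^2/(\lambda R^2)+o(1)$.

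(c) \emph{The derivative of $\zeta$.} This term lives on $\{1\le\eps\Phi\le2\}$, where both \eqref{eq:top} and \eqref{eq:low} hold. There $\eps|\nabla'\Phi|$ and $|\nabla'_YY|$ are both at most $C(\eps|H|+\kappa)$. By \eqref{eq:step2} and \eqref{eq:errors}, this contributes $o(1)$.

Altogether,
\[
\int\varphi\Phi\,\d\mm'\le288\|h\|^2R^{-2}+o(1).
\]
On $\{\eta=1,\ r>5\}$ we have $\Phi>9$ and $\Phi\ge r$. At each point of this set, either $\varphi=1$ or $\eps\Phi\ge1$. So \eqref{eq:step3} follows from \eqref{eq:errors}.

\medskip
\emph{Step 4: passage to the limit.}
We return to the original data. For $R=j$ put $X_j=\{\eta_j=1\}$; these sets exhaust the bounded subsets of $X$. On $X_j$ we have $|Y-p|'\le r\mathbf 1_{\{r>5\}}+C\eps r$. By \eqref{eq:step3} we can therefore choose $\eps=\eps_j$ so that the corresponding $f_j,p_j,r_j,Y_j$ satisfy
\[
\int_{X_j}\big(|p_j-Z_j|'+|Y_j-Z_j|'\big)\,\d\mm'\to0,\qquad Z_j:=\mathbf 1_{X_j\cap\{r_j\le5\}}\,p_j .
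\]
By \eqref{eq:energy}, $\mathbf 1_{X_j}f_j$ and $|Z_j|'$ are bounded in $L^2(\mm')\cap L^\infty$. Along a subsequence, $\mathbf 1_{X_j}f_j$ and $Z_j$ converge weakly to some $f$ and $Z$, with $f$ bounded and $|Z|'\le5$. Passing to the limit in $\nabla f_j=Gp_j$ and in \eqref{eq:EL}, we get
\[
\int f\dv W\,\d\mm=-\int\la GZ,W\ra\,\d\mm,\qquad \int(f-h)u\,\d\mm'=-\lambda\int\d u(Z)\,\d\mm',
\]
for all bounded $W\in{\rm D}(\dv)$ with bounded support and all $u\in\Lipb$.

Take $W=\chi\nabla u$ with $\chi\in\Lipb$ and $u\in\TF$. The first identity gives $|\int\chi f\Delta u\,\d\mm|\le C_\chi\|\nabla u\|_2$. This extends to $u\in{\rm D}(\Delta)$, and the choice $u=P_t(\chi f)$ shows that $\chi f\in W^{1,2}$. The same identity then gives $\nabla f=GZ$. So $f\in\mathbb V'$ and $\Gamma'(f)\le25$. Since $\Lipb$ is dense in $\mathbb V'$, the second identity says that $f=(1-\lambda\Delta')^{-1}h$.
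\end{proof}

\subsection{Curvature-dimension condition under change of metric}

\begin{proof}[Proof of Theorem \ref{th:main}]
The formula is Theorem \ref{th:formula}, and (ii) implies (i) by Proposition \ref{prop:necessity}. Assume (i). By Propositions \ref{prop:BE} and \ref{prop:energy}, it suffices to prove $\mathrm{BE}(K',N')$ for $\E'$.

Fix $\lambda$ as in Proposition \ref{prop:lip}. Let $h\in\Lipb$, $f=(1-\lambda\Delta')^{-1}h$ and $p=\nabla'f$. By Proposition \ref{prop:lip} and linearity, $|p|'$ is bounded. Also $\Delta'f=(f-h)/\lambda\in\mathbb V'\cap L^\infty$.

We claim that $\chi p\in\HH$ for every $\chi\in\Lipb$. Make $(A,v)$ uniform without changing it near $\supp\chi$, and choose $\eps>0$ with $e^vA\ge2\eps$. Then $(e^vA-\eps\,\Id,0)$ is a uniform pair; let $\sigma$ be its flux map. For small $s>0$, the field $\xi_0=s\chi\nabla f\in\Hd$ lies in the range where $\theta=1$. Thus
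\[
\eps\xi_0+\sigma(\xi_0)=s\chi e^vp\in{\rm D}(\dv).
\]
Proposition \ref{prop:reg} gives $\chi\nabla f\in\Hb$. Hence $\chi p\in\Hb\cap{\rm D}(\dv)\subset\HH$, as claimed.

By \eqref{eq:LC}, the operator $H'=\nabla'p$ is $g'$-symmetric and $\nabla'_pp=\frac12\nabla'\Gamma'(f)$. Let $0\le\varphi\in\Lipb$, and choose $\chi=1$ on $\supp\varphi$. Lemma \ref{lem:extend}, applied to $\chi p$, gives
\begin{multline}\label{eq:bochner}
-\int\Big(\frac12\Gamma'(\varphi,\Gamma'(f))+\varphi\,\Gamma'(f,\Delta'f)\Big)\d\mm'\\
\ge\int\varphi\Big(K'\Gamma'(f)+|H'|'^{\,2}+\frac{(\Delta'f-\tr H')^2}{N'-\dim_\loc}\Big)\d\mm'.
\end{multline}
Take $\varphi=\eta_R^2$ and use Young's inequality on the first term. As $R\to\infty$, we get $|H'|'\in L^2(\mm')$. Hence $\Gamma'(f)\in\mathbb V'$.

By the Cauchy-Schwarz inequality, the last two terms in the bracket of \eqref{eq:bochner} add up to at least $(\Delta'f)^2/N'$. The resulting inequality is continuous in $\varphi\in\mathbb V'$, so it holds for all $0\le\varphi\in\mathbb V'$. This proves \eqref{eq:BE} for our $f$.

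Finally, let $f\in{\rm D}(\Delta')$ with $\Delta'f\in\mathbb V'$. Approximate $f-\lambda\Delta'f$ in $\mathbb V'$ by $h_j\in\Lipb$, and put $f_j=(1-\lambda\Delta')^{-1}h_j$. Then $f_j\to f$ and $\Delta'f_j\to\Delta'f$ in $\mathbb V'$. So \eqref{eq:BE} passes to the limit.
\end{proof}

We first recover the conformal case.

\begin{corollary}[Conformal transformation]\label{cor:conformal}
Let $M$ be $\RCD^*(K,N)$ with $N<\infty$. Let $v,w\in W^{1,2}_\loc\cap L^\infty_\loc$ and $G=e^{2w}\Id$. Write $n=\dim_\loc$ and $D_Y=\dv Y-\tr\nabla Y$. Then Theorem \ref{th:formula} holds with $\delta(Y)=Yv-n\,Yw$ and
\begin{align*}
\mathcal D(Y;u)={}&-\Hess_{v-2w}(Y;u)+\int\Gamma(w,u|Y|^2)\,\d\mm\\
&+\int u\Big(2(D_Y+Yv)\,Yw-(n+2)(Yw)^2-\Gamma(v-2w,w)|Y|^2\Big)\d\mm .
\end{align*}
If the deformation is complete, Theorem \ref{th:main} applies.
\end{corollary}

\begin{proof}
Here $Q(Z,Y)=(Zw)Y+(Yw)Z-\la Y,Z\ra\nabla w$. Hence $\tr Q_Y=n\,Yw$ and
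\begin{align*}
\tr(Q_Y\circ Q_Y)&=(n+2)(Yw)^2-2\Gamma(w)|Y|^2,\\
\tr(Q_Y\circ\nabla Y)&=\d w(\nabla_YY)+Yw\,\tr\nabla Y-\tfrac12\Gamma(w,|Y|^2).
\end{align*}
The last identity gives
\[
\dv Q(Y;u)=2\Hess_w(Y;u)+\int\big(2uD_Y\,Yw+\Gamma(w,u|Y|^2)\big)\,\d\mm .
\]
Now substitute in Theorem \ref{th:formula}.
\end{proof}

For $v,w\in\TF$ and $Y=\nabla'f$ this is the formula of \cite{H-C}. For bounded continuous $v,w$, the distance $\d'$ is the weighted length distance used there. In that case the second half of (ii) holds automatically, by \cite{H-C}.

\begin{corollary}[Perturbation of lower curvature bounds]\label{cor:perturb}
Let $M$ be $\RCD^*(K,N)$ with $N<\infty$, let $(G,v)$ be a complete Sobolev deformation, and let $N'>N$. Assume that
\[
\mathcal D(Y;u)\ge\int u\Big(K'g'(Y,Y)-K|Y|^2+\frac{\delta(Y)^2}{N'-N}\Big)\d\mm
\]
for all $Y\in\TV$ and $0\le u\in\Lipb$. Then $M'$ is $\RCD^*(K',N')$. If $\delta=0$, we may take $N'=N$.

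In particular, the assumption holds for some $K'$ if $G$, $G^{-1}$ and $\kappa$ are bounded and $\dv Q-\Hess_v\ge-Cg$ in the weak sense.
\end{corollary}

\begin{proof}
By approximation, the assumption holds for $u=e^v\varphi$. With $D_Y$ and $n$ as above,
\[
\frac{(D_Y+\delta(Y))^2}{N'-n}\le\frac{D_Y^2}{N-n}+\frac{\delta(Y)^2}{N'-N}.
\]
So (i) follows from Theorem \ref{th:formula} and Proposition \ref{prop:ric}.
\end{proof}

The next application is not conformal, and it needs no bound on a Hessian.

\begin{corollary}[Fibred metrics]\label{cor:fibre}
Let $M_0=(X_0,\d_0,\mm_0)$ be $\RCD^*(K,N)$ with $N<\infty$, and let $g_0$ be its Riemannian metric. Let $\gamma$ be a map from $X_0$ to the positive definite symmetric $k\times k$ matrices of determinant $1$. Assume that its entries are bounded and Lipschitz and have bounded Laplacian. Then $X_0\times\R^k$, with the metric
\[
g'=g_0+\sum_{i,j}\gamma_{ij}\,\d t_i\,\d t_j
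\]
and the product measure, is $\RCD^*(K',N+k)$. The constant $K'$ depends only on $K,N,k$ and the bounds on $\gamma$.
\end{corollary}

\begin{proof}
The product $M=M_0\times\R^k$ is $\RCD^*(\min\{K,0\},N+k)$. On it the fields $e_i=\nabla t_i$ are parallel, divergence free, and orthogonal to each $\nabla\gamma_{lm}$. By Lemma \ref{lem:calc}(c), $e_i$ and $\nabla\gamma_{lm}$ are locally in $\HC$. Differentiating $\la\nabla\gamma_{lm},e_i\ra=0$ gives $\nabla_{e_i}\nabla\gamma_{lm}=0$.

Take $v=0$ and $G=\Id+\sum(\gamma_{ij}-\delta_{ij})e_i\otimes e_j$. This is a complete Sobolev deformation with bounded $\kappa$. Write $y_i=\la Y,e_i\ra$ and $z_i=\la Z,e_i\ra$. Then
\[
Q(Z,Y)=\frac12\sum_i\big(\gamma^{-1}(Z\gamma)y+\gamma^{-1}(Y\gamma)z\big)_i\,e_i-\frac12\sum_{i,j}z_iy_j\nabla\gamma_{ij}.
\]
So $\tr Q_Y=\frac12Y(\log\det\gamma)=0$, and $\delta=0$. The Leibniz rule gives
\[
\d u(Q(Y,Y))+2u\tr(Q_Y\circ\nabla Y)=\sum_ie_i\Big(u\big(\gamma^{-1}(Y\gamma)y\big)_i\Big)-\frac12\sum_{i,j}\Gamma(\gamma_{ij},uy_iy_j).
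\]
The first sum has integral zero. Hence $\dv Q(Y;u)=-\frac12\sum\int uy_iy_j\Delta\gamma_{ij}\,\d\mm$, and Corollary \ref{cor:perturb} applies.
\end{proof}

For $k\ge2$, nonconstant maps $\gamma$ of this kind exist over every $M_0$ which is not a point. One can take the exponential of a trace-free symmetric matrix of test functions with bounded Laplacian.

We close with three remarks on the hypotheses.

\begin{remark}[The exponent $2$]\label{rem:sharp}
The term $\tr(Q_Y\circ Q_Y)$ is quadratic in $\nabla G$, so the formula needs $\nabla G\in L^2_\loc$. In this class, by approximation of $\varphi$, it suffices to check (i) away from a closed set of capacity zero. This consequence fails for every smaller exponent. On $\R^2$, the metric $\d\rho^2+a^2\rho^2\d\vartheta^2$ with $a>1$ is uniformly elliptic, is in $W^{1,s}_\loc$ for all $s<2$, and is flat away from the origin. But it is a cone of angle larger than $2\pi$, which is not an $\RCD$ space.

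Sobolev regularity of $G$ cannot be deduced from (ii) either. The pull-back of the Euclidean metric by any bi-Lipschitz homeomorphism of $\R^n$ satisfies (ii).
\end{remark}

\begin{remark}[Infinite dimension]
The identification of the two connections in Proposition \ref{prop:necessity} does not use condition b) of Definition \ref{def:deformation}. It shows that (ii) forces $Q_Y$ to be Hilbert-Schmidt. For $G=e^{2w}\Id$, the operator $Q_Y$ is $(Yw)\Id$ plus an operator of finite rank. So if $\dim_\loc=\infty$ almost everywhere, a complete conformal change with $v,w\in W^{1,2}_\loc\cap L^\infty_\loc$ can satisfy (ii) only when $w$ is constant. In infinite dimension, every such deformation other than a rescaling of the metric is therefore non-conformal.
\end{remark}

\begin{remark}[The Sobolev class]
We measure the regularity of $G$ with $\HC$, the closure of the test fields. We do not treat Gigli's possibly larger space $W^{1,2}_C$ in general. On a closed manifold the two spaces agree. On a compact manifold with convex boundary, $\HC$ consists of the fields tangent to the boundary, which restricts $G$ there. However, the proof uses only Lemma \ref{lem:calc}, locality, and the inclusions $\HH\subset\HC\subset\Hd$. On such a manifold these remain true with $\HC$ replaced by the space of all $W^{1,2}$ vector fields. So Theorem \ref{th:main} holds there for every uniformly elliptic metric of class $W^{1,2}$.
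\end{remark}

\end{document}
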